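# Opportunistic Probing of Markov-modeled Channels: When Is the Second-Best Policy Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a transmitter that has $N$ identical ON/OFF Markov channels, probes one of them in each slot, and may then send on any of them. Johnston, Keslassy and Modiano proved that probing the channel second most likely to be ON is optimal for three channels, and conjectured the same for any number of channels. We disprove the conjecture and, for infinitely many channels, determine exactly when it holds. With channel memory $\lambda$ and steady state OFF probability $s$, the second-best policy is throughput optimal if and only if
$$s\lambda^2(1+\lambda)^2-s^2\lambda^3(1+\lambda+\lambda^2)\le 1 .$$
When this inequality fails, the policy is also suboptimal for all large finite $N$. Over a finite horizon, we show that it is optimal for every $N$ when $\lambda\le 1/2$, and give a counterexample for every $N\ge4$. Finally, by matching a genie-aided bound, we obtain the capacity of the system in a slow fading limit. In this limit the second-best policy can lose more than 7% of the capacity, and its outage probability can exceed the minimum by an arbitrarily large factor.

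## I. Introduction

Opportunistic scheduling [1] raises the throughput of a wireless system by sending on channels that are currently good. Finding these channels consumes resources, and the resulting trade-off between probing and transmission has been widely studied (e.g., [2], [3]). When the channels have memory, a measurement also informs later decisions. One line of work therefore models the channels by Markov chains and lets the scheduler learn from the channel on which it transmits. For identical, positively correlated ON/OFF channels, the greedy policy then has a round robin structure [4] and is optimal for any number of channels [5]. This model has been extended to delayed feedback [6], capacity regions [7], non-identical channels [8] and noisy observations [9].

A second line of work, due to Johnston, Keslassy and Modiano [10], [11], allows the probed channel and the transmission channel to differ. Probing the most promising channel is then wasteful, since the transmitter can use that channel anyway. These authors showed that the probing decision is irrelevant for two channels. They proposed the *second-best policy*, which probes the channel second most likely to be ON, and evaluated its throughput for infinitely many channels. They proved it optimal for three channels and conjectured that it is optimal in general [11]. To our knowledge, the conjecture has remained open beyond three channels.

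In this paper, we resolve the conjecture, starting from an idea of Murugesan, Schniter and Shroff [6]. They observed that, with two users, one bit of feedback from either user is as useful as a genie's report on both. In the probing problem, this means that a slot is lost exactly when both the probed channel and the fallback channel are OFF, whichever of the two was probed. The second-best policy thus operates a two-channel system, and the other channels matter only as replacements. We solve this two-channel core in closed form and attach a price to each replacement. The result is a bound on all policies that is tight on the entire optimality region.

The conjecture fails because the second-best policy stops searching once it holds two good channels. Under slow fading it pays to build a reserve. For example, in one of the limits of Section IV, the second-best policy has throughput $0.800$ while the capacity is $0.865$.

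Our main result is a necessary and sufficient condition for the throughput optimality of the second-best policy with infinitely many channels. It holds for all steady state probabilities precisely when the memory is at most $0.864\ldots$, and for all memories precisely when the channels are ON at least two thirds of the time. For finite horizons, we prove optimality for any number of channels under short memory, and show that the three-channel theorem does not extend to four channels in general. These two results use the exchange technique of Ahmad *et al.* [5]. Bounding an average reward by a potential function is standard [12], and was applied to restless bandits in [8]. Our contribution lies in constructing the potential and verifying it.

Section II sets up the problem. Section III treats the optimality, performance and structure of the second-best policy. Section IV studies the capacity, and Section V concludes.

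## II. Problem Setup

### A. Channel Model

There are $N$ channels, $2\le N\le\infty$, which evolve as independent two-state Markov chains. A channel is ON with probability $p$ if it was ON in the previous slot, and with probability $r$ if it was OFF. As in [11], the channels are positively correlated, $0<r<p<1$. We write
$$\lambda=p-r,\qquad \delta=1-\lambda,\qquad \pi=r/\delta,\qquad s=1-\pi,\qquad L=1+\lambda+\lambda^2 .$$
Here $\lambda$ is the channel memory and $\pi$ is the steady state ON probability. Note that $p=\pi+s\lambda$ and $1-p=s\delta$.

### B. Probing Problem

In each slot the transmitter probes one channel and learns its current state. It then sends a packet on any one channel. The slot is an *outage* if that channel is OFF. Probes are the only source of information.

In [11], a probe is made once every $\tau$ slots. This reduces to our model with $\lambda$ replaced by $\lambda^\tau$. Indeed, the most promising channel does not change between probes, and the expected number of successes in an interval is an increasing affine function of the success probability in its first slot.

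### C. Formal Problem Definition

*Belief value $x_i$:* This is the probability that channel $i$ is ON in the current slot, given the earlier probes. In the next slot it becomes $p$ if the channel is probed and found ON, $r$ if it is found OFF, and $T(x_i)=r+\lambda x_i$ if it is not probed. Beliefs lie in $[r,p]$. When $N=\infty$, all but finitely many of them equal $\pi$.

*Outage probability:* If the probed channel $i$ is ON, it is used. Otherwise the best of the other channels is used. The outage probability is therefore
$$(1-x_i)\big(1-\max_{j\ne i}x_j\big).\tag{1}$$
Probing either of the two best channels gives the same value. This is the two-channel equivalence of [6], [11].

*Net expected outage $V_m$:* The least expected number of outages over a horizon of $m$ slots satisfies $V_0=0$ and
$$V_m(x)=\min_i\Big\{(1-x_i)\big(1-\max_{j\ne i}x_j\big)+x_iV_{m-1}(x^{i,1})+(1-x_i)V_{m-1}(x^{i,0})\Big\},\tag{2}$$
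where $x^{i,1}$ and $x^{i,0}$ are the beliefs after an ON and an OFF result.

*Performance metric:* The throughput $\eta(\mathfrak P,N)$ of a policy $\mathfrak P$ is the lower limit, as $m\to\infty$, of the expected fraction of successful slots, starting from steady state. The capacity $C(N)$ is its supremum over all policies.

## III. Second-Best Policy: Optimality, Performance and Structure

### A. On the Optimality of the Second-Best Policy

Let $\mathfrak A$ denote the policy that always probes the channel with the second largest belief. Its optimality is governed by
$$\Gamma=s\lambda^2(1+\lambda)^2-s^2\lambda^3L .$$

We first reduce the state. Let $\mu(x)$ be the sequence of *excesses* $(x_i-\pi)^+/s$, sorted in nonincreasing order and padded with zeros. A *state* is any nonincreasing sequence $\mu$ in $[0,\lambda]$ with finitely many nonzero terms. A channel with belief $\pi+sv$ is ON with probability $\xi(v)=\pi+sv$ and OFF with probability $\zeta(v)=s(1-v)$.

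Let $\mu^{-j}$ be $\mu$ with its $j$th term deleted. Probing channel $j$ leads to the state $\mu^{j,1}=(\lambda,\lambda\mu^{-j})$ or $\mu^{j,0}=\lambda\mu^{-j}$. Let $U_m(\mu)$ be the value of $V_m$ for $N=\infty$ at the beliefs $\pi+s\mu_i$.

**Lemma 1.** *The function $V_m$ is nonincreasing in each belief. Moreover $V_m(x)\ge U_m(\mu(x))$, with equality when $N=\infty$.*

The proof is in Appendix A. By Lemma 1, the recursion (2) gives
$$U_m(\mu)=\min_j\Big\{s^2(1-\mu_j)(1-\mu^{-j}_1)+\xi(\mu_j)U_{m-1}(\mu^{j,1})+\zeta(\mu_j)U_{m-1}(\mu^{j,0})\Big\}.\tag{3}$$

We next construct the potential. Define the constants
$$b=\frac{1-s\lambda^2}{\delta},\qquad A=b+\pi\lambda,\qquad g=1-\lambda^2,\qquad \kappa=g+\pi\lambda A,$$
$$w=\pi\lambda^3-\delta^2(1+\lambda),\qquad J=\frac{1+w}{1+s\lambda(1+\lambda)},\qquad \gamma=s(w-\pi\delta J),$$
and, for $u,v\in[0,1]$, the functions
$$K(u)=b(1-u)+s\lambda u,\qquad h(u,v)=-Au-vK(u),$$
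$$f(u)=1+w-J\xi(\lambda u),\qquad c(u,v)=\lambda\big[\xi(v)f(u)+\zeta(v)K(\lambda u)\big],$$
$$D(u)=K(u)-c(u,0),\qquad G(u)=c(u,0)-c(u,1).$$
Each function is affine in each of its arguments. The potential is
$$\Psi(\mu)=h(\mu_1,\mu_2)-c(\mu_1,\mu_2)\,\Sigma,\qquad \Sigma=\sum_{i\ge3}\mu_i .\tag{4}$$

These quantities have a simple meaning. The function $h$ is the relative cost, suitably scaled, of the two leading channels under $\mathfrak A$. A unit of excess is worth $K(u)$ in the second position and $c(u,v)$ in the third. The potential values every reserve channel as if it stood third.

**Lemma 2.** *For all parameters, $\Psi\le0$, and the following hold.*

1. $\kappa(1-u)(1-v)+\xi(v)h(\lambda,\lambda u)+\zeta(v)h(\lambda u,0)=g+h(u,v)$.
2. $c(\lambda,\lambda u)=f(u)$ *and* $G(\lambda)=sJ>0$.
3. $h(v,u)-h(u,v)=\pi\lambda(u-v)$ *and* $c(v,u)-c(u,v)=\gamma\lambda(u-v)$.
4. $1-\Gamma=\pi-sLw$, *and* $D(\lambda)=1-f(0)=\pi J-w=\dfrac{1-\Gamma}{1+s\lambda(1+\lambda)}$.

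**Lemma 3.** *Suppose $\Gamma\le1$ and $u,v\in[0,\lambda]$. Then:*

1. $D(u)\ge0$ *and* $G(u)\ge0$. *Hence* $c(u,v)\le K(u)$.
2. $c(\lambda u,\lambda v)\le vf(u)+(1-v)K(\lambda u)$.
3. $\gamma K(u)\le\pi G(u)$.

Both lemmas are proved in Appendix B. We can now state the main result. Put $\eta^*=1-s^2g/\kappa$. Below, $O(\lambda^N)$ has a constant depending only on $p$ and $r$, and stands for zero when $N=\infty$.

**Proposition 4.** *For all parameters, $\eta(\mathfrak A,N)=\eta^*+O(\lambda^N)$. Moreover:*

1. *If $\Gamma\le1$, then $C(N)\le\eta^*$ for every $N$.*
2. *If $\Gamma>1$, then $\eta(\mathfrak A,N)<C(N)$ for $N=\infty$ and for all sufficiently large finite $N$.*

*In particular, for $N=\infty$, the second-best policy is throughput optimal if and only if $\Gamma\le1$.*

*Proof.* We compute the drift of $\Psi$ in Step 1 and use it to evaluate two policies in Step 2. Steps 3 and 4 bound all policies when $\Gamma\le 1$.

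*Step 1:* Define the residual of probing channel $j$ by
$$\rho_j(\mu)=\kappa(1-\mu_j)(1-\mu_1^{-j})+\xi(\mu_j)\Psi(\mu^{j,1})+\zeta(\mu_j)\Psi(\mu^{j,0})-g-\Psi(\mu).$$
Write $v=\mu_j$ and $\mu^{-j}=(u,v',\ldots)$, and let $R$ be the sum of the terms of $\mu^{-j}$ after the first two. By Lemma 2(2),
$$\Psi(\mu^{j,1})=h(\lambda,\lambda u)-\lambda f(u)(v'+R),$$
$$\Psi(\mu^{j,0})=h(\lambda u,0)-\lambda v'K(\lambda u)-\lambda R\,c(\lambda u,\lambda v').$$
Lemma 2(1) and the definition of $c$ now give
$$\rho_j(\mu)+\Psi(\mu)=h(u,v)-c(u,v)v'-\lambda R\big[\xi(v)f(u)+\zeta(v)c(\lambda u,\lambda v')\big].\tag{5}$$
Thus $\rho_2(\mu)=0$ whenever $\mu$ has at most three nonzero terms. At the state $\mu^\circ=(\lambda,\lambda^2,0,\ldots)$, we also obtain
$$\rho_3(\mu^\circ)=\lambda^2D(\lambda).\tag{6}$$

*Step 2:* Let $\mathfrak B$ be the policy that probes the third-best channel at $\mu^\circ$ and the second-best channel elsewhere. Run $\mathfrak A$ or $\mathfrak B$ from steady state, with $N\ge3$. The state then always has at most three nonzero terms, and $\Psi$ is bounded on such states.

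Neither policy probes the top channel, so the top belief never falls below $\pi$. Suppose the probed channel has belief below $\pi$. Then it is the best of at least $N-2$ channels that were last seen OFF, in distinct slots. Its belief is therefore at least $T^{N-2}(0)=\pi(1-\lambda^{N-2})$. Hence, conditioned on the past, a slot in which channel $j$ is probed satisfies
$$\mathrm E\Big[\frac{\kappa}{s^2}\mathbf 1\{\text{outage}\}+\Psi(\text{next state})\Big]-\Psi(\mu)=g+\rho_j(\mu)+O(\lambda^N).$$
We sum over the slots, so that the terms in $\Psi$ telescope. Under $\mathfrak A$ all residuals vanish, and $\eta(\mathfrak A,N)=\eta^*+O(\lambda^N)$.

Under $\mathfrak B$, the only nonzero residual is (6), which is negative when $\Gamma>1$ by Lemma 2(4). From any state that $\mathfrak B$ visits, the results OFF, OFF, ON, ON lead to $\mu^\circ$. Indeed, the two OFF results leave at most one nonzero term, which is at most $\lambda^3$. The first ON result gives $(\lambda,v,0,\ldots)$ with $v\le\lambda^4$, and the second gives $\mu^\circ$. These four results have probability at least $r^2(1-p)^2$. For $\Gamma>1$ we conclude that
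$$\eta(\mathfrak B,N)\ge\eta^*+\frac{s^2}{\kappa}\,r^2(1-p)^2\lambda^2|D(\lambda)|-O(\lambda^N).$$
This proves part 2.

*Step 3:* From now on let $\Gamma\le1$. We bound the residuals at an arbitrary state.

Suppose $j\in\{1,2\}$, so that $v'+R=\Sigma$. By Lemma 3(1), $c(\lambda u,\lambda v')\le K(\lambda u)$. The right side of (5) is therefore at least $h(u,v)-c(u,v)\Sigma$. For $j=2$ this equals $\Psi(\mu)$. For $j=1$ the two arguments are exchanged, and we apply Lemma 2(3). Thus
$$\rho_2(\mu)\ge0,\qquad \rho_1(\mu)\ge\lambda(\mu_1-\mu_2)(\pi-\gamma\Sigma).\tag{7}$$

Suppose $j\ge3$. Then $u=\mu_1$, $v'=\mu_2\ge v$ and $v+R=\Sigma$. Since $c(u,v)=c(u,0)-vG(u)$,
$$h(u,v)-c(u,v)v'=h(u,v')-c(u,v')v+(v'-v)D(u),$$
and the last term is nonnegative. We also have
$$\lambda\big[\xi(v)f(u)+\zeta(v)c(\lambda u,\lambda v')\big]\le c(u,v')\qquad(0\le v\le v').$$
Indeed, the left side is affine in $v$. The inequality holds at $v=v'$ by Lemma 3(1), and at $v=0$ by Lemma 3(2). The right side of (5) is therefore at least $h(u,v')-c(u,v')(v+R)=\Psi(\mu)$. Hence $\rho_j(\mu)\ge0$.

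*Step 4:* We prove by induction on $m$ that, for every state,
$$\frac{\kappa}{s^2}U_m(\mu)\ge mg+\Psi(\mu).\tag{8}$$
This holds for $m=0$ because $\Psi\le0$. Assume it for $m-1$.

If $\mu_1=\mu_2$ or $\gamma\Sigma\le\pi$, all residuals at $\mu$ are nonnegative by Step 3. Then (8) follows from (3).

Otherwise $\gamma\Sigma>\pi$, and probing the top channel may have a negative residual. Let $\mu'$ be obtained from $\mu$ by raising $\mu_2$ to $\mu_1$. We have just proved (8) at $\mu'$. The slope of $\Psi$ in its second coordinate is $G(\mu_1)\Sigma-K(\mu_1)$, and Lemma 3(3) gives
$$G(\mu_1)\Sigma\ge\frac{\gamma\Sigma}{\pi}K(\mu_1)\ge K(\mu_1).$$
So $\Psi(\mu')\ge\Psi(\mu)$, while $U_m(\mu)\ge U_m(\mu')$ by Lemma 1. This proves (8) at $\mu$.

In steady state $\mu=0$ and $\Psi(\mu)=0$. By (8) and Lemma 1, every policy, for every $N$, has at least $ms^2g/\kappa$ expected outages in $m$ slots. This proves part 1. ∎

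**Remarks:** The condition $\Gamma>1$ says that one particular deviation is profitable, namely trying a new channel just after two good ones have been confirmed. Proposition 4 shows that, if this deviation does not help, then no way of collecting and refreshing reserves helps.

The criterion yields two sharp thresholds. Let $\lambda^*\in(0.864,0.865)$ be the root in $(0,1)$ of $\lambda(1+\lambda)^4=4(1+\lambda+\lambda^2)$.

**Corollary 5.** *Let $N=\infty$. The second-best policy is throughput optimal for every $\pi$ if and only if $\lambda\le\lambda^*$. It is throughput optimal for every $\lambda$ if and only if $\pi\ge2/3$.*

*Proof.* As a quadratic in $s$, $\Gamma$ has maximum $\lambda(1+\lambda)^4/(4L)=\tfrac14\lambda(1+\lambda)^2(1+\lambda/L)$, which increases with $\lambda$. The maximizer $(1+\lambda)^2/(2\lambda L)$ lies in $(0,1)$ whenever $\lambda^2+2\lambda^3>1$, and so for $\lambda>\lambda^*$. This proves the first claim.

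If $\Gamma>1$, then $\pi<sLw<3s\pi$, so $s>1/3$. Conversely, $\Gamma\to4s-3s^2$ as $\lambda\to1$, and this limit exceeds $1$ for $1/3<s<1$. ∎

For finite $N$ and $\Gamma\le1$, Proposition 4 places $\mathfrak A$ within $O(\lambda^N)$ of the capacity. Under short memory it is exactly optimal, over every horizon.

**Proposition 6.** *If $\lambda\le1/2$, the second-best policy minimizes the expected number of outages for every finite $N$, every horizon and every initial belief in $[r,p]^N$.*

The proof is in Appendix C. Without a restriction on the memory, three channels is the limit.

**Proposition 7.** *For every finite $N\ge4$, there are parameters $0<r<p<1$, a horizon, and a belief vector reachable from steady state for which the second-best policy is not optimal.*

*Proof outline:* We take four recently confirmed channels with $p=0.98$ and small $r$, and show that it is strictly better to probe the third one first. The details are in Appendix D.

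### B. Performance Evaluation of the Second-Best Policy

Table I lists, for $N=\infty$, the steady state probabilities at which $\mathfrak A$ is suboptimal. The endpoints are the rounded roots of $\Gamma=1$. The interval opens at $\lambda^*$ and widens quickly. For symmetric channels, $\pi=1/2$, the policy fails once $\lambda$ exceeds about $0.912$. We quantify the loss in Section IV.

**Table I.** Parameters for which the second-best policy is suboptimal.

| $\lambda$ | $\le\lambda^*$ | $0.87$ | $0.90$ | $0.95$ | $0.99$ |
|---|---|---|---|---|---|
| $\pi$ | none | $(0.150,\,0.320)$ | $(0.056,\,0.464)$ | $(0.010,\,0.587)$ | $(0.0003,\,0.653)$ |

### C. Structure of the Policies

As in [4], [6], the channels can be kept in a queue sorted by belief. A channel found ON moves to the front, and a channel found OFF moves to the back. The order of the others is preserved because $T$ is increasing.

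Policy $\mathfrak A$ always probes the second position. Policy $\mathfrak B$ probes the third position when the last two results were ON and no other channel was last seen ON. Neither policy needs the values of $p$ and $r$. These are needed only to decide, through $\Gamma$, which of the two to run.

## IV. On the Capacity of the System

### A. A Genie-Aided Bound

When $\Gamma\le1$, Proposition 4 gives $C(\infty)=\eta^*$. To treat the remaining parameters we compare with a genie-aided system, following the approach of [6]; a related outer bound appears in [7]. Our genie reports only on channels that the transmitter has already found. Let
$$a=\frac{\pi}{1-p}.$$
This is the rate at which probes of new channels find an ON channel, multiplied by the mean time for which such a channel stays ON.

**Proposition 8.** *For every $N$, we have $C(N)\le1-s\,e^{-a/s}$.*

*Proof.* Call a channel *tracked* from the slot in which a probe finds it ON until it next turns OFF. At the start of each slot, a genie reports which tracked channels have turned OFF. This cannot reduce the capacity.

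An untracked channel was last revealed to be OFF or has never been seen. Its conditional ON probability is therefore at most $\pi$. Let $Y_t$ be the number of tracked channels after the probe in the $t$th slot, with $Y_0=0$. Each tracked channel survives a slot independently with probability $p$. The next probe then adds one with conditional probability at most $\pi$. Hence, for $y\in[0,1]$,
$$\mathrm E\big[(1-y)^{Y_{t+1}}\big]\ge(1-\pi y)\,\mathrm E\big[(1-py)^{Y_t}\big].$$
Iterating from $y=1$, and using $\log(1-z)\ge-z/s$ for $0\le z\le\pi$, we get
$$\mathrm P(Y_t=0)\ge\prod_{k\ge0}(1-\pi p^k)\ge e^{-a/s}.$$
When $Y_t=0$, the outage probability is at least $s$. ∎

### B. Capacity under Slow Fading

The bound is tight when ON periods are long and ON channels are scarce.

**Proposition 9.** *Let $N=\infty$, and let $p\to1$ with $a\in(0,\infty)$ fixed. Then*
$$C(\infty)\to1-e^{-a},\qquad \eta(\mathfrak A,\infty)\to1-\frac{1}{1+a+a^2/2}.$$

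*Proof.* Put $\epsilon=1-p$. Then $\pi=a\epsilon\to0$, $\delta\to0$ and $\pi/\delta\to a$. Consequently $b=1+\lambda+\pi\lambda^2/\delta\to2+a$, $g/\delta\to2$ and $\kappa/\delta\to2+2a+a^2$. The second limit now follows from Proposition 4. Proposition 8 gives $\limsup C(\infty)\le1-e^{-a}$.

For achievability, set
$$n=\lceil\epsilon^{-1/2}\rceil,\qquad M=\lceil\epsilon^{-1/4}\rceil,\qquad F=\lceil\epsilon^{-5/8}\rceil,\qquad \ell=n+M .$$
The transmitter keeps a store of at most $M$ channels and works in frames of $\ell$ slots.

- In the first $M$ slots, it probes each stored channel once and discards those that are OFF. Any spare probes are not used.
- In the other $n$ slots, it probes channels never probed before and stores those that are ON. On overflow it evicts the channel that was added earliest.
- At the end of the frame, it selects a stored channel, if there is one, and sends on it throughout the next frame.

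The selected channel was seen ON at most $2\ell$ slots before any slot in which it is used. It is therefore OFF with probability at most $2\ell\epsilon$.

It remains to bound the probability that the store is empty at the end of a frame. Consider the last $F$ frames. A search probe in the $j$th most recent frame finds a channel that is ON, and stays ON until the end of the last frame, with probability at least $\pi p^{j\ell}$. These events concern distinct channels and are independent. Such a channel is never discarded. It can be evicted only if more than $M$ of the $Fn$ search probes return ON, which has probability at most $Fn\pi/M$ by Markov's inequality.

After the first $F$ frames, the outage probability in each slot is thus at most
$$2\ell\epsilon+\frac{Fn\pi}{M}+\exp\Big(-n\pi p^{\ell}\,\frac{1-p^{F\ell}}{1-p^{\ell}}\Big).$$
The first two terms vanish as $\epsilon\to0$. Since $\ell\epsilon\to0$, $n/\ell\to1$ and $F\ell\epsilon\to\infty$, the last term tends to $e^{-a}$. ∎

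**Remarks:** The limiting outage probabilities are $1/e^a$ and $1/(1+a+a^2/2)$. These are the probabilities that a loss system with offered load $a$ is empty, with infinitely many servers and with two servers respectively. This reflects the fact that $\mathfrak A$ never holds more than two good channels. The ratio of the two probabilities is unbounded in $a$. Table II gives some values.

**Table II.** The second-best policy and the capacity in the slow fading limit.

| $a$ | $\eta(\mathfrak A,\infty)$ | $C(\infty)$ | Throughput loss | Outage ratio |
|---|---|---|---|---|
| 1 | 0.600 | 0.632 | 5.1% | 1.09 |
| 2 | 0.800 | 0.865 | 7.5% | 1.48 |
| 3 | 0.882 | 0.950 | 7.1% | 2.36 |
| 5 | 0.946 | 0.993 | 4.8% | 8.02 |
| 10 | 0.984 | 0.99995 | 1.6% | 361 |

## V. Conclusion

We studied the probing of identical Markov channels when the transmitter is free to send on a channel other than the probed one. The conjecture that the second-best policy is always optimal is false. Over a finite horizon it fails for every $N\ge4$, and in long-run throughput it fails for all large $N$ whenever $\Gamma>1$. For infinitely many channels the policy is optimal exactly when $\Gamma\le1$, and for memory at most $1/2$ it is optimal for every $N$. In the slow fading limit, a policy that keeps a store of good channels attains a genie-aided bound, which gives the capacity in closed form.

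We have not determined the exact optimality region for a given finite $N\ge4$, nor an exactly optimal policy when $\Gamma>1$. Both questions remain open.

## Appendix A: Proof of Lemma 1

We prove monotonicity by induction on $m$. Fix the probed channel $i$ in (2). The expression in braces is nonincreasing in $x_j$ for $j\ne i$, because $T$ is increasing. It is nonincreasing in $x_i$, because $V_{m-1}(x^{i,1})\le V_{m-1}(x^{i,0})$. A minimum of nonincreasing functions is nonincreasing.

Next, raise every belief below $\pi$ to $\pi$, and add infinitely many channels with belief $\pi$. Neither operation increases $V_m$, since added channels can be ignored. Hence $V_m(x)\ge U_m(\mu(x))$. When $N=\infty$, the same system is obtained, up to relabeling, by deleting the finitely many channels with belief below $\pi$. Deletion cannot decrease $V_m$, so equality holds. ∎

## Appendix B: Proofs of Lemmas 2 and 3

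Direct substitution gives
$$K(\lambda)=1,\qquad \lambda A=b-g,\qquad K(\lambda^2)=1+\lambda-s\lambda^2,\qquad \lambda K(\lambda^2)=1+w,\tag{9}$$
and hence
$$(1-s\lambda)(1-s\lambda^2)=1-s(1+w)=\pi-sw.\tag{10}$$

*Proof of Lemma 2.* We have $b\ge1$ and $K>0$. By (9), $0<J<1+w$, so $f>0$ and $c>0$. Also $h\le0$. Therefore $\Psi\le0$.

1) By (9), $h(\lambda,\lambda u)=-\lambda A-\lambda u$, and $h(\lambda u,0)=-\lambda Au$. At $v=1$, both sides of the identity equal $g-b-\lambda u$. At $(u,v)=(0,0)$, both equal $g$ by the definition of $\kappa$. At $(1,0)$, both equal $g-A$. Both sides are affine in each variable, so they agree everywhere.

2) Since $1-\lambda\xi(\lambda^2)=\delta\big(1+s\lambda(1+\lambda)\big)$, the definition of $J$ gives
$$\lambda\big(K(\lambda^2)-f(\lambda)\big)=\delta(1+w)+\lambda J\xi(\lambda^2)=J .$$
Hence $c(\lambda,\lambda u)=\lambda K(\lambda^2)-J\xi(\lambda u)=f(u)$. Moreover $G(u)=\lambda s\big(K(\lambda u)-f(u)\big)$, so $G(\lambda)=sJ$.

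3) Any function $\phi$ that is affine in each variable satisfies
$$\phi(v,u)-\phi(u,v)=(u-v)\big(\phi(0,1)-\phi(1,0)\big).$$
For $h$, the last factor is $A-b=\pi\lambda$. For $c$, it is $\lambda\big(f(0)-\pi f(1)-s\big)$. Substituting $f(1)=f(0)-s\lambda J$ and $f(0)=1+w-\pi J$ turns this into $\lambda\gamma$.

4) By (9), $w=\lambda+\lambda^2-1-s\lambda^3$. Also $L(\lambda+\lambda^2-1)=\lambda^2(1+\lambda)^2-1$. Together these give $sLw=\Gamma-s$, which is the first claim. By part 2, $D(\lambda)=1-f(0)=\pi J-w$. Multiplying by $1+s\lambda(1+\lambda)$ gives $\pi-sLw$. ∎

*Proof of Lemma 3.* By Lemma 2(4), the assumption $\Gamma\le1$ gives
$$sw\le\pi/L,\qquad w\le\pi J,\qquad f(0)\le1 .$$
The second of these and the definition of $\gamma$ imply
$$\gamma\le s\lambda w,\qquad \gamma\le s\pi\lambda J.\tag{11}$$
We have $D(0)=b(1-s\lambda)-\pi\lambda f(0)$. Using (10) and $(1-\lambda\delta)L=1+\lambda^2+\lambda^4$, we obtain
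$$\delta D(0)\ge\pi(1-\lambda\delta)-sw\ge\frac{\pi(\lambda^2+\lambda^4)}{L}\ge\max\{0,\lambda^3\gamma\}.\tag{12}$$
The last step holds because $\lambda^3\gamma\le\lambda^4sw\le\lambda^4\pi/L$.

1) The affine function $D$ is nonnegative at $0$ by (12), and at $\lambda$ by Lemma 2(4). The affine function $G$ satisfies $G(0)=\lambda s\big(b-f(0)\big)\ge0$ and $G(\lambda)>0$. Finally, $c(u,v)=K(u)-D(u)-vG(u)$.

2) The right side minus the left side is affine in $v$. It equals $D(\lambda u)$ at $v=0$. At $v=1$ it equals $c(\lambda,\lambda u)-c(\lambda u,\lambda)=-\lambda^2\gamma(1-u)$. Since
$$D(\lambda u)=uD(\lambda)+(1-u)D(0)\ge(1-u)D(0),$$
the difference is at least $(1-u)\big[(1-v)D(0)-v\lambda^2\gamma\big]$. For $v\le\lambda$, this is nonnegative by (12).

3) If $\gamma\le0$, the claim follows from part 1. Let $\gamma>0$, so that $w>0$ by (11). It suffices to check $u=\lambda$ and $u=0$.

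At $u=\lambda$, (11) gives $\gamma\le\pi sJ=\pi G(\lambda)$.

At $u=0$, we have $\gamma K(0)\le s\lambda wb$ and $G(0)\ge\lambda s(b-1)$. So it suffices to show $wb\le\pi(b-1)$, that is, $w(1-s\lambda^2)\le\pi\lambda(1-s\lambda)$. Using $\pi\lambda-w=\delta(1+\lambda)(1-s\lambda)$, we find
$$\pi\lambda(1-s\lambda)-w(1-s\lambda^2)=\delta\big[(1+\lambda)(1-s\lambda)^2-\lambda sw\big].$$
Now $(1+\lambda)(1-s\lambda)\ge1-s\lambda^2$. By (10), the bracket is at least $\pi-(1+\lambda)sw\ge\pi-Lsw\ge0$. ∎

## Appendix C: Proof of Proposition 6

For a list of beliefs $x$, not necessarily sorted, consider the following rule. Probe the second position. If it is ON, use it and move it to the front. If it is OFF, use the first position and move the probed channel to the back. The expected number of outages in $m$ slots satisfies $W_0=0$ and
$$\begin{aligned}W_m(x)={}&(1-x_1)(1-x_2)+x_2W_{m-1}(p,Tx_1,Tx_3,\ldots,Tx_N)\\&+(1-x_2)W_{m-1}(Tx_1,Tx_3,\ldots,Tx_N,r).\end{aligned}\tag{13}$$
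On sorted lists, this rule is $\mathfrak A$. The function $W_m$ is affine in each entry. Following [5], define
$$\Delta_k^m=W_m(\ldots,0,1,\ldots)-W_m(\ldots,1,0,\ldots),$$
with the displayed entries in positions $k$ and $k+1$. Exchanging $x_k$ and $x_{k+1}$ changes $W_m$ by $(x_k-x_{k+1})\Delta_k^m$.

The quantity $\Delta_k^m$ depends on the other entries. We write $\Delta^m_k[y]$ to indicate that the first entry is $y$. From (13),
$$\Delta_1^m=W_{m-1}(p,r,Tx_3,\ldots,Tx_N)-W_{m-1}(p,Tx_3,\ldots,Tx_N,r),$$
$$\Delta_2^m=1-x_1+W_{m-1}(Tx_1,p,Tx_4,\ldots,Tx_N,r)-W_{m-1}(p,Tx_1,r,Tx_4,\ldots,Tx_N).$$
We move $r$ to the back by adjacent exchanges, using $Tx_j-r=\lambda x_j$. In the second line we also exchange the first two entries, using $p-Tx_1=\lambda(1-x_1)$. This gives
$$\Delta_1^m=\lambda\sum_{j=3}^Nx_j\,\Delta^{m-1}_{j-1}[p],\tag{14}$$
$$\Delta_2^m=(1-x_1)\big(1+\lambda\Delta_1^{m-1}\big)-\lambda\sum_{j=4}^Nx_j\,\Delta_{j-1}^{m-1}[p].\tag{15}$$
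For $k\ge3$, (13) gives directly
$$\Delta_k^m=\lambda x_2\,\Delta_k^{m-1}[p]+\lambda(1-x_2)\,\Delta_{k-1}^{m-1}[Tx_1].\tag{16}$$
All the lists on the right sides have entries in $[r,p]$.

Let $\lambda\le1/2$. We claim that, for all $m$ and all lists with entries in $[r,p]$,
$$0\le\Delta_1^m\le\tfrac25,\qquad 0\le\Delta_k^m\le\tfrac65\lambda^{k-2}\big(1-T^{k-2}(x_1)\big)\quad(k\ge2).\tag{17}$$
This is clear for $m=0$. Assume it for $m-1$. Since $1-T^i(p)=s(1-\lambda^{i+1})$,
$$\sum_{i\ge0}\lambda^i\big(1-T^i(p)\big)=\frac{s}{1-\lambda^2}.$$
Also $ps=s(1-s\delta)\le1/(4\delta)\le1/2$. Thus (14) gives
$$0\le\Delta_1^m\le\frac65\cdot\frac{\lambda}{1-\lambda^2}\cdot ps\le\frac25 .$$
By (15), $\Delta_2^m\le\frac65(1-x_1)$. Since $1-x_1\ge s\delta$, (15) also gives
$$\Delta_2^m\ge s\delta\Big[1-\frac65\lambda\Big(\frac1{\delta(1-\lambda^2)}-1\Big)\Big].$$
The bracket decreases with $\lambda$ and vanishes at $\lambda=1/2$, so $\Delta_2^m\ge0$. For $k\ge3$, (17) follows from (16) and $x_1\le p$. This proves the claim.

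By (17), the sorted order minimizes $W_m$ among all orders of a list. Suppose $\mathfrak A$ is optimal for horizon $m-1$. Probing channel $j$ and then following $\mathfrak A$ costs $W_m$ of the sorted list with $x_j$ moved to the second position. This is at least $W_m$ of the sorted list. Hence $\mathfrak A$ is optimal for horizon $m$, and the proposition follows by induction. ∎

## Appendix D: Proof of Proposition 7

We first take $r=0$, so that $p=\lambda$ and $Tx=\lambda x$. The expected number of successes, $m-W_m(x)$, is nondecreasing in $m$ and at most $N/\delta$. Hence each $\Delta_k^m$ has a limit $\Delta_k$, and the limits satisfy (14)–(16). We evaluate them on lists that end in zeros.

- If $x_3=\cdots=x_N=0$, then (14) gives $\Delta_1=0$.
- If $x_4=\cdots=x_N=0$, then (15) gives $\Delta_2=1-x_1$. For such lists, (14) then gives $\Delta_1=\lambda\delta x_3$.
- If $(x_1,x_2)=(\lambda,\lambda^2)$ and $x_j=0$ for $j\ge5$, then (16) reads $\Delta_3=\lambda^3\Delta_3+\lambda(1-\lambda^2)^2$. Hence $\Delta_3=\lambda\delta(1+\lambda)^2/L$.

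Now consider $x=(\lambda,\lambda^2,\lambda^3,\lambda^4,0,\ldots,0)$. In (15), the term $\Delta_1$ is evaluated at a list with third entry $\lambda^5$ and zeros after it. The term $\Delta_3$ is evaluated at a list that begins with $(\lambda,\lambda^2)$ and has zeros from the fifth position on. Therefore
$$\Delta_2=\delta\Big[1+\lambda^7\delta-\frac{\lambda^6(1+\lambda)^2}{L}\Big].$$
At $\lambda=0.98$, the bracket is less than $1.02-1.18<0$. So $\Delta_2^m<0$ for some finite $m$.

Fix this $m$ and $p=0.98$. By continuity, $\Delta_2^m<0$ also holds for small $r>0$ at the beliefs
$$(p,\,Tp,\,T^2p,\,T^3p,\,\pi,\ldots,\pi).$$
These beliefs arise from steady state after four distinct channels are found ON in consecutive slots. Probing the third channel first, and then following $\mathfrak A$, changes the expected number of outages by $(Tp-T^2p)\Delta_2^m<0$. ∎

## Appendix E: Key Quantities

| Symbol | Meaning |
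|---|---|
| $N$, $m$ | Number of channels, horizon |
| $p$, $r$ | ON probability after an ON slot, after an OFF slot |
| $\lambda$, $\delta$, $L$ | Memory $p-r$, $1-\lambda$, $1+\lambda+\lambda^2$ |
| $\pi$, $s$ | Steady state ON and OFF probabilities |
| $x$, $\mu$ | Beliefs, sorted excesses |
| $\mathfrak A$, $\mathfrak B$ | Second-best policy, its modification |
| $\Gamma$ | Optimality criterion |
| $\Psi$, $\rho_j$ | Potential, residual of probing channel $j$ |
| $\eta$, $C$ | Throughput, capacity |

## References

[1] R. Knopp and P. A. Humblet, "Information capacity and power control in single-cell multiuser communications," *Proc. IEEE ICC*, 1995.

[2] S. Guha, K. Munagala and S. Sarkar, "Information acquisition and exploitation in multichannel wireless networks," arXiv:0804.1724, 2008.

[3] P. Chaporkar and A. Proutiere, "Optimal joint probing and transmission strategy for maximizing throughput in wireless systems," *IEEE J. Sel. Areas Commun.*, vol. 26, no. 8, 2008.

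[4] Q. Zhao, B. Krishnamachari and K. Liu, "On myopic sensing for multi-channel opportunistic access: Structure, optimality, and performance," *IEEE Trans. Wireless Commun.*, vol. 7, no. 12, 2008.

[5] S. H. A. Ahmad, M. Liu, T. Javidi, Q. Zhao and B. Krishnamachari, "Optimality of myopic sensing in multichannel opportunistic access," *IEEE Trans. Inf. Theory*, vol. 55, no. 9, 2009.

[6] S. Murugesan, P. Schniter and N. B. Shroff, "Multiuser scheduling in a Markov-modeled downlink using randomly delayed ARQ feedback," arXiv:1002.3312, 2010.

[7] C.-p. Li and M. J. Neely, "Exploiting channel memory for multi-user wireless scheduling without channel measurement: Capacity regions and algorithms," arXiv:1003.2675, 2010.

[8] S. Guha, K. Munagala and P. Shi, "Approximation algorithms for restless bandit problems," *J. ACM*, vol. 58, no. 1, 2010.

[9] K. Liu, R. Weber and C. Zhang, "Low-complexity algorithm for restless bandits with imperfect observations," arXiv:2108.03812, 2021.

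[10] M. Johnston, E. Modiano and I. Keslassy, "Channel probing in communication systems: Myopic policies are not always optimal," *Proc. IEEE ISIT*, 2013.

[11] M. Johnston, I. Keslassy and E. Modiano, "Channel probing in opportunistic communication systems," *IEEE Trans. Inf. Theory*, vol. 63, no. 11, pp. 7535–7552, 2017.

[12] M. L. Puterman, *Markov Decision Processes: Discrete Stochastic Dynamic Programming*, Wiley, 1994.
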